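\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\cal T}}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE LARGE DEVIATION THEOREM}
\centerline{\bf FOR $U$-EMPIRICAL KOLMOGOROV-SMIRNOV TESTS}

\vspace{20pt}

{\footnotesize
Nikitin's theorem on large deviations of suprema of non-degenerate
$U$-statistics is proved by an elementary and self-contained argument.
The Laplace transform of a bounded $U$-statistic is shown to have no
zeros in a fixed disc, and the rate function is obtained by inverting
one analytic function of one variable. The Nikitin-Ponikarov theorem on
a single $U$-statistic is proved along the way.}

\vspace{15pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Consider a sequence $X_1,X_2,\dots$ of i.i.d. observations whose
distribution function (df) $F$ is continuous, and write $F_n$ for the
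empirical df of $X_1,\dots,X_n$. By a classical result of Abrahamson
\cite{Abr}, the probability that the Kolmogorov statistic
$\sup_t|F_n(t)-F(t)|$ exceeds $a$ decays exponentially in $n$. The rate is
continuous in $a$ and equivalent to $2a^2$ as $a\to0$. These two properties
are what one needs to find the local Bahadur efficiency of the test
\cite{Bah}.

Tests based on characterizations of distributions lead to $U$-empirical
versions of this statistic. For a real symmetric function $h$ of $m\ge1$
variables put
$$
G_n(t)={n\choose m}^{-1}\sum_{i_1<\dots<i_m\le n}
I\{h(X_{i_1},\dots,X_{i_m})<t\},\qquad G(t)=EG_n(t),
$$
suppose that $G$ is continuous, and define
$$
DU_n=\sup_t|G_n(t)-G(t)|,\qquad SU_n=\sup_t|G_n(t)-F_n(t)|.
$$
The second statistic is used when the null hypothesis implies $G\equiv F$.
For instance, $h(x,y)=2\min(x,y)$ gives a test of exponentiality, by Desu's
characterization \cite{Desu}.

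Both statistics are suprema of $U$-statistics
$$
U_n={n\choose m}^{-1}\sum_{i_1<\dots<i_m\le n}\Phi(X_{i_1},\dots,X_{i_m}),
\qquad n\ge m,
$$
with symmetric kernels $\Phi$. The large deviation principle for
$U$-statistics \cite{EL,SW} describes the rate only through an extremal
problem. Nikitin and Ponikarov \cite{NP} analysed this problem for one
kernel, with the following outcome.

\medskip
{\bf Theorem 1.1.} \, {\it Let $\Phi$ be bounded and centred, and let its
projection $\varphi(y)=E\Phi(y,X_2,\dots,X_m)$ have variance $\sigma^2>0$.
Then for small $a>0$
$$
\lim_{n\to\infty}n^{-1}\ln\PP(U_n\ge a)=-\sum_{j\ge2}b_ja^j,
$$
where the series converges and $b_2=(2m^2\sigma^2)^{-1}$.}
\medskip

Nikitin \cite{Nik} passed from one kernel to the supremum over a family.
The difficulty is to control the series uniformly over the family. His proof
starts from Sanov's theorem for $U$-empirical measures and the
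Euler-Lagrange equation of the extremal problem. It solves this equation by
two applications of the implicit analytic operator theorem in Banach spaces,
and it treats kernels of small variance by Arcones' inequality \cite{Arc}.
Milo\v{s}evi\'c and Obradovi\'c \cite{MO} state a multiparameter version and
refer to the same argument. We know of no other proof.

Our purpose is to prove Nikitin's theorem without any of these tools.
Theorem 1.1 is not assumed either; it comes out as a special case. We show
by a short induction that $n^{-1}\ln Ee^{znU_n}$ is analytic and bounded in
a disc, with radius and bound determined by $m$ and $\sup|\Phi|$ alone. Its
Taylor coefficients are bounded rational functions of $n$, so they converge.
After that one argues as for sums of independent variables, and uniformity
over the family requires no further work.

The ingredients have precedents. Lemma 3.1 is a high-temperature estimate of
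a kind familiar in statistical mechanics. Barvinok \cite{Bar} obtains a
zero-free disc with much better dependence on $m$. We borrow his inductive
scheme, with one differential inequality in place of his angle estimates.
The order of individual cumulants of $U$-statistics was found in \cite{BP}.
Bounds for all cumulants at once, comparable to those behind Lemma 3.2,
follow from the dependency graph method of F\'eray, M\'eliot and Nikeghbali
\cite{FMN}. In \cite{FMN2,CM} such bounds are combined with the polynomial
dependence of cumulants on $n$ to study normal approximation and moderate
deviations; see also \cite{DE}. The passage from Laplace transforms to tails
is Cram\'er's change of measure, as used in \cite{Sie,PS}. The
discretization in Sections 4 and 5 follows \cite{Nik}. What we add is the
observation that this route gives the whole theorem. Every step is proved
below from basic probability and the theory of functions of one complex
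variable.

\section{Conditions and formulation of results}

Let $\{\Phi(\cdot\,;t),\ t\in\TT\}$ be a family of real symmetric measurable
kernels of degree $m$, and let $U_n(t)$ be the corresponding $U$-statistics.
Their supremum is supposed to be measurable. Put
$$
\sigma_\varphi^2(t)=E\varphi^2(X_1;t),\quad\mbox{where}\quad
\varphi(y;t)=E\Phi(y,X_2,\dots,X_m;t),
$$
$$
\varphi_0^2=\sup_{t\in\TT}\sigma^2_\varphi(t),\qquad
T=\{t\in\TT:\ \sigma_\varphi^2(t)>\varphi_0^2/2\}.
$$
We assume that the family is centred, bounded and non-degenerate, in the
sense that for some constant $M$ and all $t$
\begin{equation}\label{cond}
E\Phi(X_1,\dots,X_m;t)=0,\qquad |\Phi(\cdot\,;t)|\le M,\qquad \varphi_0^2>0.
\end{equation}
In \cite{Nik} the set $\TT$ is an interval and $\sigma^2_\varphi$ may have
only finitely many zeros, which implies $\varphi_0^2>0$. Here $\TT$ is
arbitrary.

\medskip
{\bf Theorem 2.1.} \, {\it Under conditions {\rm(\ref{cond})} there is
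$a_0>0$, depending only on $m$, $M$ and $\varphi_0$, such that for $t\in T$
and $0<a<a_0$
\begin{equation}\label{one}
\lim_{n\to\infty}n^{-1}\ln\PP(U_n(t)>a)
=\lim_{n\to\infty}n^{-1}\ln\PP(U_n(t)\ge a)=-g(a,t|\Phi),
\end{equation}
where $g(a,t|\Phi)=\sum_{j\ge2}b_j(t)a^j$ is a convergent series with
$b_2(t)=(2m^2\sigma_\varphi^2(t))^{-1}$. The function
$$
g_T(a|\Phi)=\inf_{t\in T}g(a,t|\Phi)
$$
is Lipschitz continuous on $(0,a_0)$ and satisfies
\begin{equation}\label{expan}
g_T(a|\Phi)=\frac{a^2}{2m^2\varphi_0^2}+O(a^3),\qquad a\to0.
\end{equation}
Moreover, for $0<a<a_0$
\begin{equation}\label{low}
\liminf_{n\to\infty}n^{-1}\ln\PP(\sup_tU_n(t)>a)\ge-g_T(a|\Phi).
\end{equation}}

Theorem 1.1 is the case of a family with one member.

The upper bound in \cite{Nik} requires {\it monotonicity in parameter}. This
means that there are partitions $t_0<\dots<t_N$ of the interval $\TT$, random
variables $\Delta_n(N)$ and numbers $\tau_N\to0$ such that
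$$
\sup_{t_k\le t<t_{k+1}}U_n(t)\le U_n(t_{k+1})+\Delta_n(N),\qquad 0\le k<N,
$$
$$
\lim_{N\to\infty}\lim_{n\to\infty}n^{-1}\ln\PP(\Delta_n(N)>\tau_N)=-\infty .
$$
We need only the following weaker {\it approximation condition: for all
$\varepsilon,K>0$ there is a finite set $S\subset\TT$ such that}
\begin{equation}\label{appr}
\limsup_{n\to\infty}n^{-1}\ln\PP\Bigl(\sup_{t\in\TT}U_n(t)>
\max_{t\in S}U_n(t)+\varepsilon\Bigr)\le-K.
\end{equation}
Under monotonicity in parameter it holds with $S=\{t_0,\dots,t_N\}$ and $N$
large.

\medskip
{\bf Theorem 2.2.} \, {\it If {\rm(\ref{cond})} and the approximation
condition hold, then for $0<a<a_0$
$$
\limsup_{n\to\infty}n^{-1}\ln\PP(\sup_tU_n(t)>a)\le-g_T(a|\Phi).
$$}

The two bounds together give the main theorem of \cite{Nik}.

\medskip
{\bf Theorem 2.3.} \, {\it Let the family satisfy {\rm(\ref{cond})} and the
approximation condition (for example, let it be monotone in parameter). Then
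for $0<a<a_0$
$$
\lim_{n\to\infty}n^{-1}\ln\PP(\sup_tU_n(t)>a)=-g_T(a|\Phi),
$$
where $g_T(\cdot\,|\Phi)$ is continuous and has the expansion
{\rm(\ref{expan})}.}
\medskip

The restriction to small $a$ is also present in \cite{Nik}, both in the
definition of $g$ by a series and in the proof of the upper bound. It cannot
be removed. Take uniform observations on $[0,1]$, $m=1$ and
$\Phi(x;t)=I\{x<t\}-t$. Then $U_n(t)\le1-t<0.9$ for all $t\in T$, whereas
$\PP(\sup_tU_n(t)>0.9)\ge20^{-n}$. The inequality (\ref{low}) alone remains
true, trivially, at every $a$ for which the limits (\ref{one}) exist.

The statistics $DU_n$ and $SU_n$ correspond to the kernels
\begin{align*}
\Theta(x_1,\dots,x_m;t)&=I\{h(x_1,\dots,x_m)<t\}-G(t),\\
\Psi(x_1,\dots,x_m;t)&=I\{h(x_1,\dots,x_m)<t\}-m^{-1}\sum_{i=1}^mI\{x_i<t\}.
\end{align*}
Write $\theta_0^2$ and $\psi_0^2$ for the values of $\varphi_0^2$ for these
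two families.

\medskip
{\bf Theorem 2.4.} \, {\it If $\theta_0^2>0$, then for small $a>0$
$$
\lim_{n\to\infty}n^{-1}\ln\PP(DU_n>a)=v_D(a):=
-\min\bigl(g_T(a|\Theta),g_T(a|-\Theta)\bigr).
$$
If the kernels $\Psi$ are centred and $\psi_0^2>0$, then for small $a>0$
$$
\lim_{n\to\infty}n^{-1}\ln\PP(SU_n>a)=v_S(a):=
-\min\bigl(g_T(a|\Psi),g_T(a|-\Psi)\bigr).
$$
Both limits are continuous in $a$, and as $a\to0$
$$
v_D(a)=-\frac{a^2}{2m^2\theta_0^2}+O(a^3),\qquad
v_S(a)=-\frac{a^2}{2m^2\psi_0^2}+O(a^3).
$$}

\section{Lower bound.}

We need two lemmas. Below $\|\cdot\|$ is the supremum norm, and all functions
are measurable.

\medskip
{\bf Lemma 3.1.} \, {\it Let $X_1,\dots,X_n$ be independent. Let $H$ be a
finite sum of bounded complex-valued terms, each a function of at most $m$ of
these variables. Suppose that, for every $i$, the norms of the terms
involving $X_i$ add up to at most $2^{-m-1}$. Then $Ee^H\ne0$, and every
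bounded function $f$ of at most $k$ of the variables satisfies
\begin{equation}\label{key}
|E(fe^H)|\le2^k\|f\|\,|Ee^H|.
\end{equation}}

{\it Proof.} We use induction on $n$. For $n=0$ both $H$ and $f$ are
constants, and there is nothing to prove.

Let $n\ge1$ and fix an index $i$. Denote by $A$ the sum of the terms not
involving $X_i$, and by $B_x$ the sum of the other terms with $X_i$ replaced
by a fixed value $x$. For $0\le s\le1$ the sum $A+sB_x$ satisfies the
hypotheses with $n-1$ variables. Hence $Z_x(s)=Ee^{A+sB_x}$ does not vanish.
Each term of $B_x$ involves at most $m-1$ variables, so (\ref{key}), applied
term by term, gives
$$
|Z_x'(s)|=|E(B_xe^{A+sB_x})|\le2^{m-1}\cdot2^{-m-1}|Z_x(s)|=\tfrac14|Z_x(s)|.
$$
The initial value $Z=Z_x(0)=Ee^A$ is the same for all $x$. Integrating
$Z_x'/Z_x$ over $[0,1]$, we find $Z_x(1)=Ze^u$ with $|u|\le1/4$, whence
$$
|Z_x(1)-Z|\le(e^{1/4}-1)|Z|\le\tfrac13|Z|.
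$$
Now $Ee^H$ is the average of $Z_x(1)$ over the law of $X_i$. Therefore
$$
|Ee^H|\ge\tfrac23|Z|>0,\qquad |Z_x(1)|\le\tfrac43|Z|\le2|Ee^H|.
$$

For constant $f$ the bound (\ref{key}) is obvious. Otherwise choose $X_i$
among the arguments of $f$, and let $f_x$ be $f$ with $X_i$ replaced by $x$.
This is a function of at most $k-1$ variables, so by induction
$$
|E(f_xe^{A+B_x})|\le2^{k-1}\|f\|\,|Z_x(1)|\le2^k\|f\|\,|Ee^H|.
$$
Averaging over $x$ gives (\ref{key}). \hfill$\square$

\medskip
{\bf Lemma 3.2.} \, {\it There are $r,C>0$, depending only on $m$ and $M$,
with the following property. Let $\Phi$ be a centred kernel with
$|\Phi|\le M$, and let $\sigma^2\ge0$ be the variance of its projection. Then
the functions
$$
\Lambda_n(z)=n^{-1}\ln Ee^{znU_n},\qquad \Lambda_n(0)=0,
$$
are analytic in the disc $|z|<2r$ and converge there, with all derivatives,
to an analytic function $\Lambda$. Furthermore,
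$$
\Lambda(0)=\Lambda'(0)=0,\qquad
|\Lambda''(z)-m^2\sigma^2|\le C|z|\quad\mbox{for }|z|\le r.
$$}

{\it Proof.} In $H=znU_n$ the norms of the terms involving $X_i$ add up to at
most $|z|nM{n-1\choose m-1}/{n\choose m}=|z|mM$. Thus Lemma 3.1 applies for
$|z|<2r$, where $r=(2^{m+2}mM)^{-1}$, and $\Lambda_n$ is analytic in this
disc. Since $U_n$ is an average of functions of $m$ variables, (\ref{key})
yields
\begin{equation}\label{der}
|\Lambda_n'(z)|=\frac{|E(U_ne^{znU_n})|}{|Ee^{znU_n}|}\le2^mM,\qquad|z|<2r.
\end{equation}
By Cauchy's inequalities, the $j$-th Taylor coefficient of $\Lambda_n'$ at
zero has modulus at most $2^mM(2r)^{-j}$.

Each of these coefficients is a rational function of $n$. To see this, expand
$U_n^p$ as a sum over $p$-tuples of $m$-subsets of $\{1,\dots,n\}$ and group
the tuples by their union. As the observations are i.i.d.,
$$
EU_n^p={n\choose m}^{-p}\ \sum_{l=m}^{pm}c_{p,l}{n\choose l},
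$$
with $c_{p,l}$ independent of $n$. So the moments of $nU_n$ are rational in
$n$, and every Taylor coefficient of $n\Lambda_n$ is a fixed polynomial in
these moments.

A bounded rational function of $n$ has a limit as $n\to\infty$. Hence all the
coefficients converge. By the geometric bound on them, $\Lambda_n$ converges
locally uniformly in the disc, and so do its derivatives.

Next, $\Lambda_n'(0)=EU_n=0$ and $\Lambda_n''(0)=nEU_n^2\to m^2\sigma^2$.
Indeed, in the expansion of $EU_n^2$ disjoint pairs of subsets contribute
zero. Pairs with one common index contribute $\sigma^2$ each and form a
fraction $m^2/n+O(n^{-2})$ of all pairs. The other pairs form a fraction
$O(n^{-2})$. Finally, the bound (\ref{der}) passes to $\Lambda'$, and Cauchy's
inequality gives $|\Lambda'''(z)|\le C:=2^{m+1}Mr^{-2}$ for $|z|\le r$.
\hfill$\square$

\medskip
{\it Proof of Theorem 2.1.} Let $\Lambda_{n,t}$ and $\Lambda_t$ be the
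functions of Lemma 3.2 for the kernel $\Phi(\cdot\,;t)$. They are real on the
real axis. Put
$$
w_t=m^2\sigma_\varphi^2(t),\qquad w=m^2\varphi_0^2,\qquad
\rho=\min\Bigl(r,\frac{w}{4C}\Bigr),\qquad a_0=\frac{w\rho}4 .
$$
For every $t\in\TT$ and $|z|\le\rho$ we have $|\Lambda_t''(z)-w_t|\le w/4$,
and by integration
\begin{equation}\label{quad}
|\Lambda_t'(z)-w_tz|\le a_0,\qquad
|\Lambda_t(z)-\tfrac12w_tz^2|\le\tfrac18w|z|^2 .
\end{equation}

We first construct the rate function. Let $t\in T$, so that $w_t\rho>2a_0$,
and let $a$ be a complex number with $|a|<a_0$. On the circle $|z|=\rho$ we
have $|w_tz-a|>a_0$. By (\ref{quad}) and Rouch\'e's theorem, the equation
$$
\Lambda_t'(z)=a
$$
has exactly one root $\lambda_t(a)$ in $|z|<\rho$. This root is simple, and
hence analytic in $a$, with $\lambda_t(0)=0$ and $\lambda_t'(0)=1/w_t$. For
real $a\in(0,a_0)$ it lies in $(0,\rho)$, because $\Lambda_t'(0)=0$ and
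$\Lambda'_t(\rho)>a_0$. Omitting $\Phi$ from the notation, define
$$
g(a,t)=a\lambda_t(a)-\Lambda_t(\lambda_t(a)),\qquad|a|<a_0 .
$$
Then $g(0,t)=0$ and $\partial g/\partial a=\lambda_t(a)$, which is less than
$\rho$ in modulus. Consequently $g(\cdot,t)$ is Lipschitz with constant
$\rho$, and by Cauchy's inequalities
$$
g(a,t)=\frac{a^2}{2w_t}+\sum_{j\ge3}b_j(t)a^j,\qquad
|b_j(t)|\le\rho a_0^{1-j}.
$$
These bounds do not involve $t$, and $\sup_{t\in T}w_t=w$. Taking the infimum
over $T$, we see that $g_T$ is Lipschitz with constant $\rho$ and satisfies
(\ref{expan}).

We turn to (\ref{one}). For any $t\in\TT$ and $0\le\lambda\le\rho$, Markov's
inequality for $e^{\lambda nU_n(t)}$ gives
\begin{equation}\label{cher}
\limsup_{n\to\infty}n^{-1}\ln\PP(U_n(t)\ge a)\le\Lambda_t(\lambda)-\lambda a .
\end{equation}
For $t\in T$, $0<a<a_0$ and $\lambda=\lambda_t(a)$ the right-hand side equals
$-g(a,t)$.

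For the opposite bound take $b\in(a,a_0)$ and $\mu=\lambda_t(b)$. Let $Q_n$
be the probability measure with density
$\exp(n\mu U_n(t)-n\Lambda_{n,t}(\mu))$ with respect to $\PP$. Under $Q_n$
the statistic $U_n(t)$ has mean $\Lambda_{n,t}'(\mu)\to b$ and variance
$n^{-1}\Lambda_{n,t}''(\mu)\to0$. Thus the event $W_n=\{a<U_n(t)<2b-a\}$
satisfies $Q_n(W_n)\to1$, and
$$
\PP(U_n(t)>a)\ge\PP(W_n)\ge
Q_n(W_n)\exp\bigl(n\Lambda_{n,t}(\mu)-n\mu(2b-a)\bigr).
$$
It follows that
$$
\liminf_{n\to\infty}n^{-1}\ln\PP(U_n(t)>a)\ge-g(b,t)-\rho(b-a).
$$
Letting $b\downarrow a$ proves (\ref{one}). Since
$\PP(\sup_sU_n(s)>a)\ge\PP(U_n(t)>a)$ for each $t\in T$, we also obtain
(\ref{low}). \hfill$\square$

\section{Upper bound.}

{\it Proof of Theorem 2.2.} We claim that for $0<a<a_0$ and every $t\in\TT$
\begin{equation}\label{all}
\limsup_{n\to\infty}n^{-1}\ln\PP(U_n(t)>a)\le-g_T(a).
\end{equation}
For $t\in T$ this follows from (\ref{one}). If $t\notin T$, then $w_t\le w/2$,
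and (\ref{quad}) gives $\Lambda_t(\lambda)\le3w\lambda^2/8$ on $[0,\rho]$. By
(\ref{cher}) with $\lambda=4a/(3w)<\rho$, the left-hand side of (\ref{all}) is
at most $-2a^2/(3w)$. On the other hand, for $s\in T$ the second inequality in
(\ref{quad}) gives
$$
g(a,s)\le\max_{\lambda\in R^1}
\Bigl(a\lambda-\tfrac12(w_s-w/4)\lambda^2\Bigr)=\frac{a^2}{2(w_s-w/4)}.
$$
Letting $w_s$ approach $w$, we get $g_T(a)\le2a^2/(3w)$. This proves
(\ref{all}).

Now fix $\varepsilon\in(0,a)$ and $K>0$, and choose $S$ as in (\ref{appr}).
Then
$$
\PP(\sup_tU_n(t)>a)\le\sum_{t\in S}\PP(U_n(t)>a-\varepsilon)
+\PP\Bigl(\sup_tU_n(t)>\max_{t\in S}U_n(t)+\varepsilon\Bigr).
$$
The number of terms does not depend on $n$, so (\ref{all}) and (\ref{appr})
imply
$$
\limsup_{n\to\infty}n^{-1}\ln\PP(\sup_tU_n(t)>a)\le
-\min\bigl(g_T(a-\varepsilon),K\bigr).
$$
It remains to let $K\to\infty$ and $\varepsilon\to0$, and to use the
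continuity of $g_T$. \hfill$\square$

\medskip
This also completes the proof of Theorem 2.3.

\section{Kolmogorov-Smirnov-type statistics}

{\it Proof of Theorem 2.4.} The families $\pm\Theta$ and $\pm\Psi$ satisfy
(\ref{cond}) with $M=1$. We let $t$ run over $[-\infty,\infty]$; the kernels
vanish at the two ends. Let us verify the approximation condition.

Put $R=G$ in the case of $\Theta$ and $R=F_n$ in the case of $\Psi$. In the
latter case $G\equiv F$, because the kernels are centred. Choose points
$-\infty=t_0<\dots<t_N=\infty$ with $G(t_k)=k/N$, and set
$\Delta=\max_k(R(t_{k+1})-R(t_k))$. Both $G_n$ and $R$ are non-decreasing, so
for $t_k\le t\le t_{k+1}$
$$
G_n(t_k)-R(t_k)-\Delta\ \le\ G_n(t)-R(t)\ \le\
G_n(t_{k+1})-R(t_{k+1})+\Delta .
$$
Hence, for either sign, the supremum of $\pm(G_n-R)$ exceeds its maximum over
$S=\{t_0,\dots,t_N\}$ by at most $\Delta$.

If $R=G$, then $\Delta=1/N$. If $R=F_n$, the event $\Delta>\varepsilon$ means
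that some set of more than $n\varepsilon$ observations lies in one of $N$
intervals, each of probability $1/N$. There are at most $2^n$ such sets, so
$$
\PP(\Delta>\varepsilon)\le N\,2^nN^{-n\varepsilon}.
$$
In both cases (\ref{appr}) holds for large $N$, and Theorem 2.3 applies to
each of the four one-sided statistics. The probability that a two-sided
statistic exceeds $a$ lies between the larger of the two one-sided
probabilities and twice that number. This gives the stated limits. Their
continuity and expansions follow from Theorem 2.1, since a change of sign does
not affect the variance function. \hfill$\square$

\section{Statistical applications}

The examples in \cite{Nik} use the large deviation theorem only through its
statement, so they carry over unchanged. We recall one of them. For Desu's
test we have $m=2$ and $h(x,y)=2\min(x,y)$, and by scale invariance the
observations may be taken standard exponential. For $t\ge0$ the projection of
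$\Psi(\cdot\,;t)$ equals
$$
\tfrac12e^{-t}+\tfrac12I\{y\ge t\}-e^{-t/2}I\{y\ge t/2\},
$$
and its variance is $\frac14e^{-t}(1-e^{-t})$. Thus $\psi_0^2=1/16$, and
Theorem 2.4 gives $v_S(a)=-2a^2+O(a^3)$.

If under an alternative the statistic converges almost surely to a small
$b>0$, its exact Bahadur slope \cite{Bah} is therefore
$-2v_S(b)=4b^2+O(b^3)$. The local efficiencies that result for particular
alternatives are computed in \cite{Nik}.

\begin{thebibliography}{99}

\bibitem{Abr} I. G. Abrahamson, Exact Bahadur efficiencies for the
Kolmogorov-Smirnov and Kuiper one- and two-sample statistics.
{\it Ann. Math. Statist.} {\bf 38} (1967), 1475--1490.

\bibitem{Arc} M. A. Arcones, A Bernstein-type inequality for $U$-statistics
and $U$-processes. {\it Statist. Probab. Lett.} {\bf 22} (1995), 239--247.

\bibitem{Bah} R. R. Bahadur, {\it Some Limit Theorems in Statistics.} SIAM,
Philadelphia, 1971.

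\bibitem{Bar} A. Barvinok, On the zeros of partition functions with
multi-spin interactions. arXiv:2406.04179.

\bibitem{BP} R. N. Bhattacharya, M. L. Puri, On the order of magnitude of
cumulants of von Mises functionals and related statistics.
{\it Ann. Probab.} {\bf 11} (1983), 346--354.

\bibitem{CM} J. de Catelan, P.-L. M\'eliot, Fluctuations of the
Gromov-Prohorov sample model. arXiv:1912.00787.

\bibitem{Desu} M. M. Desu, A characterization of the exponential distribution
by order statistics. {\it Ann. Math. Statist.} {\bf 42} (1971), 837--838.

\bibitem{DE} H. D\"oring, P. Eichelsbacher, Moderate deviations via
cumulants. arXiv:1012.5027.

\bibitem{EL} P. Eichelsbacher, M. L\"owe, A large deviation principle for
$m$-variate von Mises-statistics and $U$-statistics.
{\it J. Theoret. Probab.} {\bf 8} (1995), 807--824.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali, Mod-$\phi$
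convergence I: Normality zones and precise deviations. arXiv:1304.2934.

\bibitem{FMN2} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali, Graphons, permutons
and the Thoma simplex: three mod-Gaussian moduli spaces. arXiv:1712.06841.

\bibitem{MO} B. Milo\v{s}evi\'c, M. Obradovi\'c, Two-dimensional
Kolmogorov-type goodness-of-fit tests based on characterizations and their
asymptotic efficiencies. arXiv:1505.07415.

\bibitem{Nik} Ya. Yu. Nikitin, Large deviations of $U$-empirical
Kolmogorov-Smirnov tests, and their efficiency. {\it J. Nonparametr. Stat.}
{\bf 22} (2010), 649--668; arXiv:0906.0428.

\bibitem{NP} Ya. Yu. Nikitin, E. V. Ponikarov, Rough large deviation
asymptotics of Chernoff type for von Mises functionals and $U$-statistics.
{\it Proc. St. Petersburg Math. Soc.} {\bf 7} (1999), 124--167; English
transl. in {\it AMS Transl., Ser. 2,} {\bf 203} (2001), 107--146.

\bibitem{PS} D. Plachky, J. Steinebach, A theorem about probabilities of
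large deviations with an application to queuing theory.
{\it Period. Math. Hungar.} {\bf 6} (1975), 343--345.

\bibitem{SW} R. Serfling, W. Wang, A large deviation theorem for
$U$-processes. {\it Statist. Probab. Lett.} {\bf 49} (2000), 181--193.

\bibitem{Sie} G. L. Sievers, On the probability of large deviations and exact
slopes. {\it Ann. Math. Statist.} {\bf 40} (1969), 1908--1921.

\end{thebibliography}

\end{document}
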